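\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The exact range of sampling designs for Gaussian quasi-likelihood estimation of ergodic L\'evy driven SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

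\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the drift and dispersion parameters of an ergodic multidimensional L\'evy driven stochastic differential equation with unknown L\'evy measure, from $n$ observations with step $h_n\to0$ and $T_n=nh_n\to\infty$. Masuda (2013) proved that, if $nh_n^2\to0$, the Gaussian quasi maximum likelihood estimator is asymptotically normal at rate $\sqrt{T_n}$ and all its moments converge. We determine the designs for which this conclusion is attainable. For the estimator itself the sharp condition is $nh_n^3\to0$. A fixed linear combination of $K$ such estimators, computed from subsamples, has the same limit law and moments when $nh_n^{2K+1}\to0$, and it uses no information on the L\'evy measure. For smooth coefficients this covers every design with $nh_n^k\to0$ for some $k$. Conversely, for every other design we construct a smooth, exponentially ergodic, one-dimensional model in which no estimator converges at any rate $T_n^{\ep}$, $\ep>0$.
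\end{abstract}

\section{Introduction}

Consider the stochastic differential equation (SDE) in $\R^d$
\begin{equation}\label{SDE}
dX_t=a(X_t,\al)\,dt+b(X_t,\beta)\,dW_t+c(X_{t-},\beta)\,dJ_t,
\end{equation}
made up of the following:
\begin{itemize}
\item a parameter $\theta=(\al,\beta)$ in a product $\Theta=\Theta_\al\times\Theta_\beta\subset\R^p$ of bounded convex domains, with true value $\theta_0\in\Theta$;
\item a standard Wiener process $W$ and a centered pure-jump L\'evy process $J$, of arbitrary dimensions, the L\'evy measure $\nu$ of $J$ being unknown;
\item an initial value $X_0$ with law $\eta$, independent of $(W,J)$;
\item known coefficients $a,b,c$ of matching dimensions, where $b$ may be degenerate or zero.
\end{itemize}
The data are $X_{t_0},\dots,X_{t_n}$ with $t_j=jh_n$. By a \emph{design} we mean any sequence $(h_n)$ such that
\begin{equation}\label{design}
h_n\to0,\qquad T_n:=nh_n\to\infty .
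\end{equation}
A design is \emph{polynomial} if $nh_n^k\to0$ for some $k$.

Masuda \cite[Theorem 2.7]{Mas13} proved that, if $nh_n^2\to0$, the Gaussian quasi maximum likelihood estimator (GQMLE) $\hat\theta_n$ satisfies
\begin{equation}\label{goal}
E\big[f\big(\sqrt{T_n}(\hat\theta_n-\theta_0)\big)\big]\to\int f\,d\N_p(0,\Sigma_0)
\quad\text{for all continuous $f$ of polynomial growth,}
\end{equation}
with an explicit matrix $\Sigma_0$. The attraction of the GQMLE is that it needs neither a tuning parameter nor a specification of $\nu$. Masuda pointed out that slower designs could formally be reached by higher-order It\^o--Taylor expansions of the conditional moments, but that these expansions involve $\nu$. In this paper we ask for which designs \eqref{goal} can be achieved while $\nu$ stays unknown.

For diffusions, Kessler \cite{Kes97} reached all polynomial designs by such expansions, and Uchida and Yoshida \cite{UY12} obtained the convergence of moments in that range. With jumps, the later work on the Gaussian quasi-likelihood by Masuda and Uehara \cite{MU17}, Eguchi and Masuda \cite{EM24} and Ogihara and Uehara \cite{OU26} keeps the condition $nh_n^2\to0$. Two other lines of work are closest to ours. Jakobsen and S\o rensen \cite{JS19} treat approximate martingale estimating functions for scalar processes with nondegenerate diffusion part and finite jump activity. For estimating functions of the present type they prove asymptotic normality when $nh_n^3\to0$, and they note that this condition is needed; their higher-order conditions require more accurate conditional moments. Amorino and Gloter \cite{AG20,AG21} use jump-filtered contrasts for scalar processes with uniformly nondegenerate diffusion part. They obtain asymptotic normality for every design by means of exact truncated conditional moments, which depend on $\nu$. They also give explicit versions for polynomial designs when the jump activity is finite and the L\'evy density is smooth. Where they apply, their estimators are more efficient than the GQMLE. The results of \cite{JS19,AG20,AG21} just quoted concern convergence in law.

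We work in the generality of \cite{Mas13}: any dimension, any jump activity, and no ellipticity of $b$. We prove the following.
\begin{itemize}
\item For every design, the GQMLE satisfies \eqref{goal} once a nonrandom bias of order $h_n$ is subtracted. In particular \eqref{goal} itself holds when $nh_n^3\to0$, and in general only then. Our stability and identifiability assumptions are weaker than those of \cite{Mas13}.
\item A linear combination of the GQMLEs based on the steps $h_n,2h_n,\dots,Kh_n$ satisfies \eqref{goal}, with the same $\Sigma_0$, when $nh_n^{2K+1}\to0$ (Theorem \ref{thm:main}).
\item The natural guess that some estimator works for every design is false. For each nonpolynomial design there is a smooth model, satisfying all the assumptions of \cite{Mas13} on the process, in which no estimator attains any power of $T_n$ as its rate (Theorem \ref{thm:neg}).
\end{itemize}
Thus \eqref{goal} is attainable in all smooth models if and only if the design is polynomial (Corollary \ref{cor:iff}).

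Several of the ideas are classical. Combining step sizes is Richardson extrapolation. It was applied to the Euler scheme by Talay and Tubaro \cite{TT90} and to nonparametric estimation of diffusions by Stanton \cite{Sta97}. Expansions in $h$ of the limit of the Euler estimator of a diffusion are due to A\"it-Sahalia and Mykland \cite{AM04}. The negative result rests on aliasing, which is well known for linear systems \cite{Phi73,HS83}. For linear systems with a bounded parameter set, aliasing disappears once the step is small. We show that an unknown L\'evy measure can produce it at arbitrarily small steps and transmit it to $\theta$.

Section \ref{sec:main} states the assumptions and results. Section \ref{sec:tools} develops moment bounds for quadratic random fields, and Section \ref{sec:proofs} applies them to prove the positive results. Section \ref{sec:alias} contains the counterexample. We use the following notation.
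\begin{itemize}
\item $y^{\otimes2}=yy^\top$, and $A[B]=\tr(AB^\top)$ for matrices of equal size. A family of matrices indexed by the coordinates of $\beta$ acts componentwise.
\item $(P_t)$ is the transition semigroup of $X$ under the true parameter, and $E_x$ is the expectation given $X_0=x$. We write $\|\cdot\|_q$ for the $L^q(P)$-norm and $\|\cdot\|_{\mathrm{TV}}$ for the total variation norm.
\item $\D_jY=Y_{t_j}-Y_{t_{j-1}}$ and $E^{j-1}=E[\,\cdot\mid\F_{t_{j-1}}]$, where $(\F_t)$ is the usual filtration generated by $(X_0,W,J)$.
\item $C$ is a positive constant and $R$ is a function of the form $R(x)=C(1+|x|)^C$. Both may change from line to line and may depend on a moment index, but not on $n$, the step or $\theta$.
\item Functions written without their parameter are evaluated at $\theta_0$.
\end{itemize}

\section{Extrapolated Gaussian quasi-likelihood estimation}\label{sec:main}

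\subsection{Assumptions}

Put $V=bb^\top+cc^\top$, and let $K\ge1$ be an integer.

\begin{ass}[Moments]\label{A1}
The variable $J_1$ has mean zero, identity covariance matrix and finite moments of all orders.
\end{ass}

\begin{ass}[Smoothness of order $K$]\label{A2}
The coefficients are continuous on $\R^d\times\overline\Theta$, and $\p_x(a,b,c)$ is bounded. For $k\le2K$ and $l\le K+2$, the derivatives $\p_x^k\p_\theta^l(a,b,c)$ exist, are continuous on $\R^d\times\Theta$ and are bounded by $R(x)$. The matrix $V(x,\beta)$ is invertible, with $|V^{-1}(x,\beta)|\le R(x)$.
\end{ass}

\begin{ass}[Stability]\label{A3}
We have $\sup_tE|X_t|^q<\infty$ for all $q>0$. There are a probability measure $\pi_0$ and a number $\kappa>1$ such that
\[
\|P_t(x,\cdot)-\pi_0\|_{\mathrm{TV}}\le R(x)(1+t)^{-\kappa},\qquad x\in\R^d,\ t\ge0 .
\]
\end{ass}

It follows that $\pi_0$ is invariant and has all moments. Define
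\[
M'(x,\theta)=\p_\al a(x,\al)^\top V^{-1}(x,\beta),\qquad
M''(x,\beta)=\{V^{-1}(\p_\beta V)V^{-1}\}(x,\beta),
\]
and let $\Gamma=\diag(\Gamma_\al,\Gamma_\beta)$, where $\Gamma_\al=\pi_0(M'\p_\al a)$ and $\Gamma_\beta=\pi_0(M''[\p_\beta V])$.

\begin{ass}[Identifiability and nondegeneracy]\label{A4}
Let $(\al,\beta)\in\overline\Theta$. If $a(\cdot,\al)=a(\cdot,\al_0)$ $\pi_0$-a.e., then $\al=\al_0$. If $V(\cdot,\beta)=V(\cdot,\beta_0)$ $\pi_0$-a.e., then $\beta=\beta_0$. The matrix $\Gamma$ is invertible.
\end{ass}

For $K=1$ these conditions follow from Assumptions 2.1--2.5 of \cite{Mas13}, where the continuity of the derivatives is implicit. That paper requires five derivatives in $\theta$, exponential ergodicity in polynomially weighted norms, and a global linear lower bound on the limit of the quasi-score.

\subsection{Asymptotics: Main results}

Write $h=h_n$. The GQMLE $\hat\theta_n$ is any measurable maximizer over $\overline\Theta$ of
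\[
\Q_n(\theta)=-\sum_{j=1}^n\Big\{\log\det V(X_{t_{j-1}},\beta)+\frac1hV^{-1}(X_{t_{j-1}},\beta)\big[(\D_jX-ha(X_{t_{j-1}},\al))^{\otimes2}\big]\Big\}.
\]
Let $\hat\theta_{n,l}$ be the GQMLE computed, with step $lh$, from the subsample $(X_{jlh})_{0\le j\le\lfloor n/l\rfloor}$. The \emph{extrapolated GQMLE of order $K$} is
\begin{equation}\label{extra}
\hat\theta_n^{[K]}=\sum_{l=1}^K(-1)^{l-1}\binom Kl\hat\theta_{n,l}.
\end{equation}
Thus $\hat\theta_n^{[1]}=\hat\theta_n$ and $\hat\theta_n^{[2]}=2\hat\theta_{n,1}-\hat\theta_{n,2}$. Set
\[
Q=\begin{pmatrix}M'b\\0\end{pmatrix}^{\otimes2}+\int\begin{pmatrix}M'cz\\M''[(cz)^{\otimes2}]\end{pmatrix}^{\otimes2}\nu(dz),
\qquad \bV=\pi_0(Q),\qquad \Sigma_0=\Gamma^{-1}\bV\Gamma^{-1}.
\]
This is the matrix $\Sigma_0$ of \cite{Mas13}. We allow it to be singular.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{A1}--\ref{A4} hold, with smoothness of order $K$. There are a vector $\lambda_K\in\R^p$ and a nonrandom function $B_K(h)=\lambda_Kh^K+o(h^K)$, $h\downarrow0$, with the following properties.
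\begin{enumerate}
\item[(a)] For every design and every continuous $f$ of polynomial growth,
\[
E\Big[f\Big(\sqrt{T_n}\big\{\hat\theta_n^{[K]}-\theta_0-B_K(h_n)\big\}\Big)\Big]\to\int f\,d\N_p(0,\Sigma_0).
\]
\item[(b)] If $nh_n^{2K+1}\to0$, then $\hat\theta_n^{[K]}$ satisfies \eqref{goal}. If $\lambda_K\ne0$, this condition is also necessary.
\end{enumerate}
\end{thm}

The matrix $\Sigma_0$ can be estimated under any design. Let
\[
\psi_h(x,y,\theta)=\begin{pmatrix}M'(x,\theta)\{y-ha(x,\al)\}\\ M''(x,\beta)\big[\{y-ha(x,\al)\}^{\otimes2}-hV(x,\beta)\big]\end{pmatrix},
\]
and put $\psi_j(\theta)=\psi_h(X_{t_{j-1}},\D_jX,\theta)$ and $\G_n=\sum_{j\le n}\psi_j$. Then $\G_n=(\frac12\p_\al\Q_n,\,h\,\p_\beta\Q_n)$ is the rescaled quasi-score. Define
\[
\hat\Gamma_n=-\frac1{T_n}\p_\theta\G_n(\hat\theta_n),\qquad
\hat\bV_n=\frac1{T_n}\sum_{j=1}^n\psi_j(\hat\theta_n)^{\otimes2},\qquad
\hat\Sigma_n=\hat\Gamma_n^{-1}\hat\bV_n(\hat\Gamma_n^{-1})^\top,
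\]
with $\hat\Sigma_n=I_p$ if $\hat\theta_n\notin\Theta$ or $\hat\Gamma_n$ is singular.

\begin{cor}\label{cor:stud}
Under the assumptions of Theorem \ref{thm:main}, $\hat\Sigma_n\to\Sigma_0$ in probability for every design. If moreover $\Sigma_0$ is invertible and $nh_n^{2K+1}\to0$, then $\hat\Sigma_n^{-1/2}\sqrt{T_n}(\hat\theta_n^{[K]}-\theta_0)\to\N_p(0,I_p)$ in law.
\end{cor}

We turn to the converse. Call $(a,b,c,\Theta)$ a \emph{model}, and call it \emph{smooth} if Assumption \ref{A2} holds for every $K$. Given a model, a triple $(\theta_0,\nu,\eta)$ is \emph{admissible} if Assumptions \ref{A1}, \ref{A3} and \ref{A4} hold. An \emph{estimator} is any measurable function of the sample. It may depend on the model and the design, but not on the triple.

\begin{thm}\label{thm:neg}
Fix a design and a dimension $d\ge1$.
\begin{enumerate}
\item[(a)] Suppose that the design is not polynomial. There is a smooth model in which, for every sequence of estimators $\check\theta_n$, some admissible triple satisfies
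\[
\limsup_{n\to\infty}P\big(|\check\theta_n-\theta_0|\ge T_n^{-\ep}\big)\ge\tfrac12\qquad\text{for all }\ep>0.
\]
\item[(b)] Suppose that $\limsup_nnh_n^{4K+3}=\infty$. There is a model with smoothness of order $K$ in which, for every sequence of estimators $\check\theta_n$, some admissible triple satisfies
\[
\limsup_{n\to\infty}P\big(\sqrt{T_n}\,|\check\theta_n-\theta_0|\ge r\big)\ge\tfrac12\qquad\text{for all }r>0.
\]
\end{enumerate}
In both parts one can arrange that $X$ is stationary, that $J$ is a centered compound Poisson process with bounded jumps, and that Assumptions 2.1--2.5 of \cite{Mas13} hold. The model can be chosen so that the error occurs in a coordinate of $\al$, or so that it occurs in a coordinate of $\beta$.
\end{thm}

\begin{cor}\label{cor:iff}
For any design and any $d\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] the design is polynomial;
\item[(ii)] every smooth model has estimators that satisfy \eqref{goal} under every admissible triple;
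\item[(iii)] every smooth model has estimators $\check\theta_n$ such that, under each admissible triple, the sequence $T_n^\ep(\check\theta_n-\theta_0)$ is tight for some $\ep>0$.
\end{enumerate}
In (ii) one may take $\hat\theta_n^{[K_n]}$, where $K_n=\min\{K\ge1:nh_n^{2K}\le1\}$ for large $n$.
\end{cor}

\begin{proof}
Under (i) the sequence $K_n$ is bounded. On a subsequence along which $K_n=K$ we have $nh_n^{2K+1}\le h_n\to0$, so Theorem \ref{thm:main}(b) gives (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:neg}(a).
\end{proof}

The estimator $\hat\theta_n^{[K_n]}$ has no tuning parameter, and it is the GQMLE whenever $nh_n^2\le1$.

\subsection{Discussion}

\subsubsection{On the bias and the cost of extrapolation}

The proof gives $\lambda_K=(-1)^{K-1}\theta^{(K)}(0)$, where $\theta(h)$ is the root of the stationary mean of the quasi-score at step $h$; see Lemma \ref{lem:center}. Consider $dX_t=-\al X_t\,dt+\sqrt\beta\,dJ_t$, under our assumptions. The first coordinate of $\theta(h)$ is $(1-e^{-\al_0h})/h$, so the first coordinate of $\lambda_K$ is $-\al_0^{K+1}/(K+1)\neq0$. Hence the condition in Theorem \ref{thm:main}(b) cannot be relaxed for any $K$.

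Fan and Zhang \cite{FZ03} found that the variances of Stanton's estimators grow rapidly with their order. For \eqref{extra} there is no such loss at first order, because all the $\hat\theta_{n,l}$ have the same leading random term. The remainders are multiplied by weights of total size $2^K-1$, however, so in finite samples $K$ should be kept as small as the design allows.

\subsubsection{On what is left open}

Theorem \ref{thm:neg}(b) shows that slower designs do require smoother coefficients. For a fixed finite order $K$ we do not locate the threshold: estimation at rate $\sqrt{T_n}$ is possible if $nh_n^{2K+1}\to0$, and impossible in general if $nh_n^{4K+3}$ is unbounded. Also, the one-dimensional counterexample has $b\equiv0$ and a five-dimensional $J$. We do not decide whether nonpolynomial designs can be handled in the subclasses where $b$ is uniformly elliptic or $J$ is scalar.

\section{Moment bounds for a class of quadratic random fields}\label{sec:tools}

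In this section and the next, Assumptions \ref{A1}--\ref{A4} are in force, $h\le1$ and $T:=nh\ge1$. The limit statements use only $h\to0$ and $T\to\infty$, so they also apply to subsamples and subsequences. Let $\tilde N$ be the compensated jump measure of $J$. We use four standard inequalities.

First, for $q\ge2$ and $s\le1$ we have $E_x|X_s-x|^q\le Cs(1+|x|)^q$; see \cite[Lemma 4.5]{Mas13}. Since $R(y)\le R(x)(1+|y-x|^C)$, it follows that
\begin{equation}\label{incr}
P_sR(x)\le R(x),\qquad E_x\big[|X_s-x|^qR(X_s)\big]\le sR(x).
\end{equation}
Second, martingale differences $\xi_j$ with respect to a filtration $(\mathcal G_j)$ satisfy, for $q\ge2$, the Burkholder--Rosenthal inequality \cite[Theorem 2.11]{HH80}
\begin{equation}\label{BR}
E\Big|\sum_{j\le N}\xi_j\Big|^q\le C_qE\Big(\sum_{j\le N}E[|\xi_j|^2\mid\mathcal G_{j-1}]\Big)^{q/2}+C_q\sum_{j\le N}E|\xi_j|^q .
\end{equation}
In particular $\|\sum_{j\le N}\xi_j\|_q\le C_q\sqrt N\max_j\|\xi_j\|_q$. Third, for predictable $\sigma,\zeta$, for $q\ge2$ and $0\le t-s\le1$, Kunita's inequality \cite[Section 4.4]{App09} gives
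\begin{equation}\label{Kunita}
E\Big|\int_s^t\sigma\,dW+\int_s^t\!\!\int\zeta\,d\tilde N\Big|^q\le C_q\int_s^tE\Big[|\sigma_u|^q+\Big(\int|\zeta_u|^2d\nu\Big)^{q/2}+\int|\zeta_u|^qd\nu\Big]du .
\end{equation}
Fourth, $\sup_\Theta|u|^q\le C\int_\Theta(|u|^q+|\p_\theta u|^q)\,d\theta$ for $u\in C^1(\Theta)$ and $q>p$. This is Sobolev's inequality, which we use as in \cite{Yos11,Mas13}.

\begin{lem}\label{lem:erg}
Let $f$ be measurable with $|f(x)|\le A(1+|x|)^m$. For every $q\ge2$,
\[
\Big\|\frac1n\sum_{j=0}^{n-1}f(X_{jh})-\pi_0(f)\Big\|_q\le C_{m,q}A\,T^{-1/2}.
\]
\end{lem}

\begin{proof}
We use a martingale decomposition of Gordin's type \cite{Gor69}. We may assume that $\pi_0(f)=0$ and $A=1$. Choose $r>1$ with $\kappa':=\kappa(1-1/r)>1$. H\"older's inequality gives
\[
|P_sf(x)|\le\big\{P_s|f|^r(x)+\pi_0(|f|^r)\big\}^{1/r}\,\|P_s(x,\cdot)-\pi_0\|_{\mathrm{TV}}^{1-1/r}.
\]
By Assumption \ref{A3} and the Cauchy--Schwarz and Jensen inequalities,
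\[
\sup_t\|P_sf(X_t)\|_q\le C(1+s)^{-\kappa'}.
\]
For $0\le i<N:=\lceil T\rceil$, let $Y_i$ be the sum of $hf(X_{jh})$ over the $j<n$ with $jh\in[i,i+1)$. There are at most $2/h$ such $j$. Hence $\|Y_i\|_q\le C$, and $\|E[Y_i\mid\F_{i-k}]\|_q\le C(1+k)^{-\kappa'}$ for $0\le k\le i$. Write
\[
Y_i=E[Y_i\mid\F_0]+\sum_{k=0}^iD_{i,k},\qquad D_{i,k}=E[Y_i\mid\F_{i+1-k}]-E[Y_i\mid\F_{i-k}].
\]
For fixed $k$, the $D_{i,k}$ with $i\ge k$ are martingale differences, and $\|D_{i,k}\|_q\le C(1+k)^{-\kappa'}$. By \eqref{BR},
\[
\Big\|\sum_{i<N}Y_i\Big\|_q\le C\sum_{i\ge0}(1+i)^{-\kappa'}+C\sqrt N\sum_{k\ge0}(1+k)^{-\kappa'}\le C\sqrt T .
\]
Dividing by $T$ proves the lemma.
\end{proof}

For $0<h\le1$ put
\[
a_h(x)=h^{-1}E_x[X_h-x],\qquad V_h(x)=h^{-1}E_x[(X_h-x)^{\otimes2}],
\]
and let $a_0=a(\cdot,\al_0)$ and $V_0=V(\cdot,\beta_0)$.

\begin{lem}\label{lem:time}
For each $x$, the functions $h\mapsto a_h(x)$ and $h\mapsto V_h(x)$ belong to $C^K[0,1]$. They and their first $K$ derivatives are bounded by $R(x)$.
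\end{lem}

\begin{proof}
Let $C^k_{\rm pol}$ denote the $C^k$ functions whose derivatives of order at most $k$ have polynomial growth. The generator of $X$ is
\[
\A f=\p f[a]+\tfrac12\p^2f[bb^\top]+\int\!\!\int_0^1(1-u)\,\p^2f(\cdot+ucz)[(cz)^{\otimes2}]\,du\,\nu(dz).
\]
Since $\int|z|^2(1+|z|)^C\nu(dz)<\infty$, we may differentiate under the integral sign. So $\A$ maps $C^{k+2}_{\rm pol}$ into $C^k_{\rm pol}$ for $k\le2K-2$.

It\^o's formula and \eqref{incr} give $P_tf=f+\int_0^tP_s\A f\,ds$ for $f\in C^2_{\rm pol}$. Also, $t\mapsto P_tf(x)$ is continuous for $f\in C^0_{\rm pol}$, by uniform integrability. Therefore, if $f\in C^{2K}_{\rm pol}$, the function $t\mapsto P_tf(x)$ is $C^K$ on $[0,1]$, and its derivatives $P_t\A^kf(x)$ are bounded by $R(x)$. It remains to note that, with $\iota(y)=y$,
\[
a_h(x)=\int_0^1P_{uh}a(x)\,du,\qquad
V_h(x)=\int_0^1P_{uh}(V+\iota a^\top+a\iota^\top)(x)\,du-xa_h(x)^\top-a_h(x)x^\top,
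\]
and that these formulas remain true at $h=0$.
\end{proof}

\begin{lem}\label{lem:ulln}
Let $\varphi(x,y,\theta)=hu_0(x,\theta)+u_1(x,\theta)[y]+u_2(x,\theta)[y^{\otimes2}]$. Suppose that the $u_i$, which may depend on $h$, are $C^1$ in $\theta$ and satisfy $|u_i|+|\p_\theta u_i|\le R(x)$. Put $\bar\varphi(x,\theta)=u_0+u_1[a_h]+u_2[V_h]$. For every $q\ge2$,
\[
\Big\|\sup_{\theta\in\Theta}\Big|\frac1T\sum_{j=1}^n\varphi(X_{t_{j-1}},\D_jX,\theta)-\pi_0(\bar\varphi(\cdot,\theta))\Big|\,\Big\|_q\le CT^{-1/2}.
\]
\end{lem}

\begin{proof}
Fix $\theta$. The variables $\xi_j=\varphi(X_{t_{j-1}},\D_jX,\theta)-h\bar\varphi(X_{t_{j-1}},\theta)$ are martingale differences. By \eqref{incr}, $E^{j-1}|\xi_j|^r\le hR(X_{t_{j-1}})$ for each $r\ge2$. So \eqref{BR} gives $E|\sum_j\xi_j|^q\le C(T^{q/2}+T)$.

Lemmas \ref{lem:erg} and \ref{lem:time} bound $n^{-1}\sum_j\bar\varphi(X_{t_{j-1}},\theta)-\pi_0(\bar\varphi(\cdot,\theta))$ by $CT^{-1/2}$ in $L^q$. Both bounds are uniform in $\theta$, and they hold equally for $\p_\theta\varphi$. Sobolev's inequality proves the claim for $q>p$, and hence for all $q$.
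\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:stud}}\label{sec:proofs}

We center the GQMLE at the root of the mean quasi-score. We then approximate it by a continuous-time martingale that does not depend on the step.

\subsection{The centering}

Let $g(h,x,\theta)=h^{-1}E_x[\psi_h(x,X_h-x,\theta)]$. Since $M''$ is symmetric,
\[
g(h,\cdot,\theta)=\begin{pmatrix}M'(\cdot,\theta)\{a_h-a(\cdot,\al)\}\\
M''(\cdot,\beta)\big[V_h-V(\cdot,\beta)-2h\,a_ha(\cdot,\al)^\top+h\,a(\cdot,\al)^{\otimes2}\big]\end{pmatrix},
\]
and this formula also defines $g$ at $h=0$. Put $\G(h,\theta)=\pi_0(g(h,\cdot,\theta))$. Lemma \ref{lem:ulln}, applied to $\psi_h$ and $\p_\theta\psi_h$, gives
\begin{equation}\label{score}
\Big\|\sup_{\theta\in\Theta}\big|T^{-1}\p_\theta^k\G_n(\theta)-\p_\theta^k\G(h,\theta)\big|\Big\|_q\le CT^{-1/2},\qquad k=0,1.
\end{equation}

\begin{lem}\label{lem:center}
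There are $h_*>0$ and a $C^K$ map $\theta(\cdot):[0,h_*]\to\Theta$ such that $\theta(0)=\theta_0$ and $\G(h,\theta(h))=0$. Moreover $|g(h,x,\theta(h))|\le hR(x)$.
\end{lem}

\begin{proof}
Extend $a_h$ and $V_h$ to $h<0$ by their Taylor polynomials of degree $K$ at $0$. By Lemma \ref{lem:time}, Assumption \ref{A2} and dominated convergence, $\G$ is then $C^K$ on $(-1,1)\times\Theta$. We have $g(0,\cdot,\theta_0)=0$ and $\p_\theta\G(0,\theta_0)=-\Gamma$, so the implicit function theorem provides $\theta(\cdot)$. The last claim follows from $|g(h,x,\theta)|\le(h+|\theta-\theta_0|)R(x)$ and $|\theta(h)-\theta_0|\le Ch$.
\end{proof}

\subsection{The martingale approximation}

Define $\bS=(\bS^\al,\bS^\beta)$ by
\begin{align*}
\bS^\al_t&=\int_0^tM'(X_{s-})\{b(X_s)\,dW_s+c(X_{s-})\,dJ_s\},\\
\bS^\beta_t&=\int_0^t\!\!\int M''(X_{s-})\big[(c(X_{s-})z)^{\otimes2}\big]\,\tilde N(ds,dz).
\end{align*}
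This is a martingale with $\langle\bS\rangle_t=\int_0^tQ(X_s)\,ds$. By \eqref{Kunita} and \eqref{BR}, for $q\ge2$,
\begin{equation}\label{Smom}
E|\bS_t-\bS_s|^q\le C(t-s)\quad(0\le t-s\le1),\qquad \|\bS_T\|_q\le C\sqrt T .
\end{equation}

\begin{lem}\label{lem:mart}
We have $T^{-1/2}\bS_T\to\N_p(0,\bV)$ in law as $T\to\infty$. For $h\le h_*$,
\begin{equation}\label{onestep}
E|\psi_j(\theta(h))-\D_j\bS|^2\le Ch^2,
\end{equation}
and $\|T^{-1/2}\{\G_n(\theta(h))-\bS_T\}\|_2\le C\sqrt h$.
\end{lem}

\begin{proof}
Put $Q_h=\int_0^1P_{uh}Q\,du$. Then $|Q_h|\le R$, and $\pi_0(Q_h)=\bV$ by invariance. The increment $\bS_i-\bS_{i-1}$ has conditional covariance $Q_1(X_{i-1})$ given $\F_{i-1}$. By Lemma \ref{lem:erg} with step $1$, the averages of these covariances converge to $\bV$ in probability. The Lyapunov condition follows from \eqref{Smom}, which also shows that $\bS_T-\bS_{\lfloor T\rfloor}$ is negligible. The martingale central limit theorem \cite[Corollary 3.1]{HH80} gives the first claim.

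For \eqref{onestep}, by the Markov property and Assumption \ref{A3}, it suffices to take $j=1$ and $X_0=x$ and to prove the bound $h^2R(x)$. Let $Y_s=X_s-x$. Since $|\theta(h)-\theta_0|\le Ch$,
\[
\big|\psi_h(x,Y_h,\theta(h))-\big(M'(x)Y_h,\,M''(x)[Y_h^{\otimes2}]\big)\big|\le hR(x)(1+|Y_h|^2).
\]
The equation \eqref{SDE} and It\^o's formula give
\begin{align*}
M'(x)Y_h-\bS_h^\al&=M'(x)\int_0^ha(X_s)\,ds+\int_0^h\{M'(x)-M'(X_{s-})\}(b\,dW_s+c\,dJ_s),\\
M''(x)[Y_h^{\otimes2}]-\bS_h^\beta&=M''(x)\Big[\int_0^hV(X_s)\,ds+2\int_0^hY_{s-}\,dX_s^\top\Big]\\
&\quad+\int_0^h\!\!\int\{M''(x)-M''(X_{s-})\}[(cz)^{\otimes2}]\,\tilde N(ds,dz),
\end{align*}
where $b$ and $c$ are evaluated at $X_{s-}$. Split $dX_s$ into its drift and martingale parts. Each Lebesgue integral above has second moment at most $h^2R(x)$. The $x$-derivatives of $M'$ and $M''$ are bounded by $R$. So, by the It\^o isometry and \eqref{incr}, each stochastic integral has second moment at most
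\[
R(x)\int_0^hE_x\big[|Y_s|^2R(X_s)\big]\,ds\le h^2R(x).
\]
This proves \eqref{onestep}.

Finally, let $e_j=\psi_j(\theta(h))-\D_j\bS$. Then
\[
\G_n(\theta(h))-\bS_T=\sum_{j=1}^n(e_j-E^{j-1}e_j)+h\sum_{j=1}^ng(h,X_{t_{j-1}},\theta(h)).
\]
The first sum has second moment at most $Cnh^2=CTh$. The function $g(h,\cdot,\theta(h))$ has $\pi_0$-mean zero and is bounded by $hR$. By Lemma \ref{lem:erg}, the second term therefore has $L^2$-norm at most $Ch\sqrt T$.
\end{proof}

\subsection{The expansion of the GQMLE}

\begin{lem}\label{lem:tail}
For all $\delta,q>0$ we have $P(|\hat\theta_n-\theta_0|>\delta)=O(T^{-q})$.
\end{lem}

\begin{proof}
As observed in \cite{EM24}, $\Q_n$ separates $\beta$ and $\al$ on two different scales. Put $\Delta_\al=a(\cdot,\al)-a_0$, and define continuous functions on $\overline\Theta$ by
\[
Y_1(\beta)=-\pi_0\big(\log\det V(\cdot,\beta)+V^{-1}(\cdot,\beta)[V_0]\big),\qquad
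Y_2(\theta)=-\pi_0\big(V^{-1}(\cdot,\beta)[\Delta_\al^{\otimes2}]\big).
\]
The fields $n^{-1}\Q_n(\theta)$ and $T^{-1}\{\Q_n(\al,\beta)-\Q_n(\al_0,\beta)\}$ have the form treated in Lemma \ref{lem:ulln}. The respective functions $\varphi$ are
\[
-h\log\det V-V^{-1}[(y-ha)^{\otimes2}]
\qquad\text{and}\qquad
2\Delta_\al^\top V^{-1}(y-ha_0)-hV^{-1}[\Delta_\al^{\otimes2}],
\]
with $a$ and $V$ evaluated at $\theta$. By Lemma \ref{lem:time}, the corresponding means $\pi_0(\bar\varphi)$ are $Y_1(\beta)+O(h)$ and $Y_2(\theta)+O(h)$, uniformly in $\theta$. Hence, for each $\ep>0$, outside an event of probability $O(T^{-q})$ the two fields are within $\ep$ of $Y_1$ and $Y_2$ on all of $\overline\Theta$.

For positive definite $A$ we have $\tr A-\log\det A\ge d$, with equality only if $A=I_d$. By Assumption \ref{A4} and compactness, there is therefore $\ep>0$ such that
\[
Y_1(\beta)<Y_1(\beta_0)-2\ep\ \text{ if }|\beta-\beta_0|\ge\delta/2,\qquad
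Y_2(\theta)<-\ep\ \text{ if }|\al-\al_0|\ge\delta/2 .
\]
The claim follows from $\Q_n(\hat\theta_n)\ge\Q_n(\hat\al_n,\beta_0)$ and $\Q_n(\hat\theta_n)\ge\Q_n(\al_0,\hat\beta_n)$.
\end{proof}

\begin{prop}\label{prop:exp}
If $h\to0$ and $T\to\infty$, then for every $q\ge2$,
\[
\big\|\sqrt T\{\hat\theta_n-\theta(h)\}-T^{-1/2}\Gamma^{-1}\bS_T\big\|_q\to0 .
\]
\end{prop}

\begin{proof}
Choose a closed ball $U\subset\Theta$ centered at $\theta_0$ on which $|\Gamma^{-1}\p_\theta\G(h,\theta)+I_p|\le1/4$ for all small $h$, in the operator norm. For large $n$ we have $\theta(h)\in U$. Let $\Omega_n$ be the event that
\[
\hat\theta_n\in U\qquad\text{and}\qquad\sup_{\theta\in U}\big|\Gamma^{-1}\{T^{-1}\p_\theta\G_n(\theta)-\p_\theta\G(h,\theta)\}\big|\le\tfrac14 .
\]
By Lemma \ref{lem:tail} and \eqref{score}, $P(\Omega_n^c)=O(T^{-q})$ for every $q$.

Put $u_n=\sqrt T\{\hat\theta_n-\theta(h)\}$. On $\Omega_n$ the maximizer is an interior point, so $\G_n(\hat\theta_n)=0$. Hence, on $\Omega_n$,
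\[
\Gamma_nu_n=T^{-1/2}\G_n(\theta(h)),\qquad
\Gamma_n:=-\int_0^1T^{-1}\p_\theta\G_n\big(\theta(h)+s\{\hat\theta_n-\theta(h)\}\big)\,ds,
\]
and $|\Gamma^{-1}\Gamma_n-I_p|\le1/2$. Off $\Omega_n$ we have $|u_n|\le C\sqrt T$. Thus
\[
|u_n|\le C\,T^{-1/2}|\G_n(\theta(h))|+C\sqrt T\,\mathbf 1_{\Omega_n^c}.
\]
Since $\G(h,\theta(h))=0$, \eqref{score} shows that $(u_n)$ is bounded in every $L^q$.

By Lemma \ref{lem:tail}, \eqref{score} and the continuity of $\p_\theta\G$, we have $\Gamma_n\to\Gamma$ in probability. Lemma \ref{lem:mart} now gives $u_n-T^{-1/2}\Gamma^{-1}\bS_T\to0$ in probability. By \eqref{Smom} this difference is bounded in every $L^q$, so it tends to zero in every $L^q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $w_l=(-1)^{l-1}\binom Kl$, so that $\sum_{l=1}^Kw_l=1$. Define $B_K(h)=\sum_{l=1}^Kw_l\theta(lh)-\theta_0$ for $h\le h_*/K$. This is $(-1)^{K-1}$ times the $K$th forward difference of $\theta(\cdot)$ at $0$ with increment $h$. Since $\theta(\cdot)$ is $C^K$,
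\[
B_K(h)=\lambda_Kh^K+o(h^K),\qquad\lambda_K=(-1)^{K-1}\theta^{(K)}(0).
\]

The $l$th subsample has step $lh\to0$ and terminal time $T_l=lh\lfloor n/l\rfloor\in(T-lh,T]$. We apply Proposition \ref{prop:exp} to it. Using $T/T_l\to1$ and \eqref{Smom}, we obtain
\[
\big\|\sqrt T\{\hat\theta_{n,l}-\theta(lh)\}-T^{-1/2}\Gamma^{-1}\bS_T\big\|_q\to0,\qquad l=1,\dots,K .
\]
The leading term does not depend on $l$. Summing with the weights $w_l$ gives
\[
\big\|\sqrt T\{\hat\theta_n^{[K]}-\theta_0-B_K(h)\}-T^{-1/2}\Gamma^{-1}\bS_T\big\|_q\to0\qquad\text{for all }q\ge2.
\]
Part (a) follows from Lemma \ref{lem:mart}, \eqref{Smom} and uniform integrability.

If $nh^{2K+1}=Th^{2K}\to0$, then $\sqrt T B_K(h)\to0$, and the same argument gives \eqref{goal}. Conversely, suppose that \eqref{goal} holds for $\hat\theta_n^{[K]}$. Comparing first moments with (a) yields $\sqrt TB_K(h)\to0$. If $\lambda_K\ne0$, this means that $nh^{2K+1}\to0$. \qed

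\subsection{Proof of Corollary \ref{cor:stud}}

By Lemma \ref{lem:tail} and \eqref{score}, $\hat\Gamma_n\to\Gamma$ in probability. Next,
\[
|\psi_j(\hat\theta_n)-\psi_j(\theta(h))|\le|\hat\theta_n-\theta(h)|\,R(X_{t_{j-1}})\,(h+|\D_jX|+|\D_jX|^2).
\]
Together with \eqref{incr}, Proposition \ref{prop:exp} and \eqref{onestep}, this gives
\[
\frac1T\sum_j|\psi_j(\hat\theta_n)-\D_j\bS|^2=O_p(T^{-1}+h).
\]
By the Cauchy--Schwarz inequality it remains to show that $T^{-1}\sum_j(\D_j\bS)^{\otimes2}\to\bV$ in probability. The compensator of this sum is $n^{-1}\sum_jQ_h(X_{t_{j-1}})$, which tends to $\bV$ by Lemma \ref{lem:erg}. The martingale part has second moment at most $CT^{-2}\sum_jE|\D_j\bS|^4=O(T^{-1})$, by \eqref{Smom}. The last assertion follows from Theorem \ref{thm:main}(b) and Slutsky's lemma. \qed

\section{An aliasing construction in dimension one}\label{sec:alias}

In this section we prove Theorem \ref{thm:neg}. We construct admissible triples indexed by sign sequences $s=(s_j)_{j\ge1}\in\{-1,1\}^{\mathbb N}$. Changing $s_j$ will change the parameter, but not the law of the $n_j$th sample. Until the last paragraph, $d=1$.

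\subsection{The subsequence}

Choose $n_1<n_2<\cdots$ so that $H_j:=h_{n_j}$ satisfies $H_{j+1}\le H_j/13$, with $H_1\le1/2$ as small as is required below. We impose one more condition and define amplitudes $\delta_j$, according to the part of the theorem:
\[
\text{(a)}\quad T_{n_j}H_j^{j^2}\ge1,\quad\delta_j=H_j^{j+1};
\qquad\qquad
\text{(b)}\quad T_{n_j}H_j^{4K+2}\ge32^j,\quad\delta_j=2^{-j}H_j^{2K+1}.
\]
In case (a) such a choice exists because $\limsup_nnh_n^{k+1}>0$ implies $\limsup_nnh_n^k=\infty$. In case (b) it exists by hypothesis. In both cases
\begin{equation}\label{amp}
\sum_{i>j}\delta_i\le\frac{\delta_j}{12},\qquad\sum_j\frac{\delta_j}{H_j}\le2H_1 .
\end{equation}

Put $\omega_j=2\pi/H_j$. Fix a smooth $\chi\ge0$ with compact support in $(-1,0)$ and integral one. For signs $\tau_j$ to be chosen later, let
\[
F(t)=e^{-t}\chi(t)\sum_{j\ge1}\tau_j\delta_j\cos(\omega_jt).
\]
Then $F$ is $C^\infty$ in case (a) and $C^{2K+1}$ in case (b). By \eqref{amp}, $\sup(|F|+|F'|)\le CH_1$.

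\subsection{An auxiliary process with oscillating eigenmeasures}

Let $I=[-1,1]$. Let $f(y)=y-3$ if the error is to occur in $\al$, and $f(y)=(y-3)^2$ if it is to occur in $\beta$. In either case $f'$ does not vanish on $I$. If $H_1$ is small, the equation
\[
f(\xi(t))=f(\tanh t)+F(t)
\]
defines an increasing diffeomorphism $\xi:\R\to(-1,1)$, and $\xi(t)=\tanh t$ outside $(-1,0)$. The function $v=\xi'\circ\xi^{-1}$ equals $1-x^2$ on $[0,1)$ and near $-1$. We extend it to a function with compact support in $(-2,2)$, of class $C^\infty$ in case (a) and $C^{2K}$ in case (b).

Fix a smooth $\rho:\R\to[0,1]$, supported in $(0,2)$ and equal to $1$ on $[1/2,1]$, and put
\[
A(x)=x+\rho(x)(1-x).
\]
On $I$ we have $x\le A(x)\le1$. Moreover $A(x)=x$ for $x\le0$, and $A(x)=1$ on $[1/2,1]$.

Let $Z$ be the Markov process on $I$ that follows $\dot x=v(x)$ and jumps from $x$ to $A(x)$ at rate $2$. Let $(U_t)$ be its semigroup. The point $1$ is absorbing. Writing $\epsilon_x$ for the unit mass at $x$, define
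\[
\gamma_t=\epsilon_{\xi(t)}\quad(t\le0),\qquad\gamma_t=\epsilon_0U_t\quad(t\ge0).
\]
Jumps have no effect on $[-1,0]$, so $\gamma_tU_u=\gamma_{t+u}$ for all $t\in\R$ and $u\ge0$. For $t\ge0$ the law $\gamma_t$ does not depend on $F$. When $Z_0=0$ we have $Z_t\ge\tanh t\ge1/2$ for $t\ge1$, so the first jump after time $1$ leads to absorption. Therefore $\|\gamma_t-\epsilon_1\|_{\mathrm{TV}}\le2e^{-2(t-1)}$ for $t\ge1$. It follows that
\[
\bar m=\int_\R e^t\,|\gamma_t-\epsilon_1|\,dt,\qquad m_j=\int_\R e^{(1+i\omega_j)t}(\gamma_t-\epsilon_1)\,dt
\]
are, respectively, a finite nonzero measure and a complex measure on $I$. Put $M=\bar m(I)$.

\begin{lem}\label{lem:eigen}
We have $m_j(I)=0$, $|m_j|\le\bar m$, and
\begin{equation}\label{eigen}
m_jU_u=e^{-(1+i\omega_j)u}\,m_j,\qquad u\ge0 .
\end{equation}
If $H_1$ is small, the signs $\tau_j$ can be chosen so that $|\re m_j(f)|\ge\delta_j/4$ for all $j$.
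\end{lem}

\begin{proof}
The first two claims are clear. The identity \eqref{eigen} follows from $(\gamma_t-\epsilon_1)U_u=\gamma_{t+u}-\epsilon_1$ by a change of variable.

By the definition of $\xi$, the quantity $\gamma_t(f)-F(t)$ does not depend on $F$. Hence
\[
\re m_j(f)=r_j+\sum_{k\ge1}\tau_k\delta_k\int\chi(t)\cos(\omega_kt)\cos(\omega_jt)\,dt,
\]
where $r_j$ does not depend on the signs. Each integral has modulus at most $1$. By the Riemann--Lebesgue lemma, the one with $k=j$ is at least $1/3$ if $H_1$ is small.

Choose the signs recursively: let $\tau_j$ be the sign of the sum of $r_j$ and the terms with $k<j$, with $\tau_j=1$ if that sum is zero. Then \eqref{amp} gives $|\re m_j(f)|\ge\delta_j/3-\delta_j/12$.
\end{proof}

From now on the signs $\tau_j$, and hence $v$, are fixed.

\subsection{The model}

For $s\in\{-1,1\}^{\mathbb N}$ define
\[
\mu_s^\pm=\frac1M\Big(\bar m\pm\sum_{j\ge1}2^{-j}s_j\re m_j\Big).
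\]
By Lemma \ref{lem:eigen} these are probability measures on $I$. Their average $\bar m/M$ does not depend on $s$. Fix smooth functions $\chi_\pm:\R\to[0,1]$, supported in $(2,4)$ and $(-4,-2)$ respectively, with $\chi_\pm(\pm3)=1$.

Let $X$ follow $\dot x=v(x)$ between the rings of four independent Poisson clocks, which act as follows:
\begin{enumerate}
\item[(1)] at rate $1$, $x$ jumps to $3\varsigma$, where $\varsigma$ is a uniform random sign;
\item[(2)] at rate $2$, $x$ jumps to $A(x)$;
\item[(3)] at rate $1$, $x$ jumps to $x+\chi_+(x)(\zeta^+-3)$, where $\zeta^+$ has law $\mu_s^+$;
\item[(4)] at rate $1$, $x$ jumps to $x+\chi_-(x)(\zeta^-+3)$, where $\zeta^-$ has law $\mu_s^-$.
\end{enumerate}
All marks are independent.

This process solves an equation of the form \eqref{SDE}. Indeed, let $L$ be the compound Poisson process in $\R^5$ whose jumps at the four clocks are
\[
(1,\varsigma,0,0,0),\quad(0,0,1,0,0),\quad(0,0,0,\zeta^+-3,0),\quad(0,0,0,0,\zeta^-+3).
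\]
Then $dX_t=v(X_t)\,dt+\big(-x,\,3,\,A(x)-x,\,\chi_+(x),\,\chi_-(x)\big)\big|_{x=X_{t-}}dL_t$. Put
\[
\al_\pm(s)=\int(y\mp3)\,\mu_s^\pm(dy),\qquad\beta_\pm(s)=\int(y\mp3)^2\,\mu_s^\pm(dy).
\]
The vector $L_1$ has mean $(1,0,2,\al_+(s),\al_-(s))$ and covariance $\Lambda_s=\diag(1,1,2,\beta_+(s),\beta_-(s))$. So $J_t=\Lambda_s^{-1/2}(L_t-tE[L_1])$ satisfies Assumption \ref{A1} and has bounded jumps. Call its L\'evy measure $\nu_s$. Now $X$ solves \eqref{SDE} with $b\equiv0$ and
\begin{align*}
a(x,\al)&=v(x)-x+2\{A(x)-x\}+\al_+\chi_+(x)+\al_-\chi_-(x),\\
c(x,\beta)&=\big(-x,\ 3,\ \sqrt2\{A(x)-x\},\ \sqrt{\beta_+}\,\chi_+(x),\ \sqrt{\beta_-}\,\chi_-(x)\big),
\end{align*}
at the parameter value
\[
\theta_s=(\al_+(s),\al_-(s),\beta_+(s),\beta_-(s))\in\Theta:=(-5,5)^2\times(1,17)^2 .
\]
The model $(a,0,c,\Theta)$ does not depend on $s$, and $V\ge9$. It is smooth in case (a), and it has smoothness of order $K$ in case (b).

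\begin{lem}\label{lem:alias}
There is a probability measure $\pi_0$, not depending on $s$, with the following properties.
\begin{enumerate}
\item[(i)] For every $s$, the measure $\pi_0$ is invariant, the triple $(\theta_s,\nu_s,\pi_0)$ is admissible, and Assumptions 2.1--2.5 of \cite{Mas13} hold.
\item[(ii)] If $X_0$ has law $\pi_0$, the law of $(X_{kH_j})_{k\ge0}$ does not depend on $s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(P'_t)$ be the semigroup of the process with clock (1) removed. That process leaves $[-4,4]$ invariant and does not move any point outside it. It also leaves $\mathcal E:=I\cup\{-3,3\}$ invariant. On $I$ it coincides with $Z$. Started at $\pm3$, it waits an exponential time of mean one and then enters $I$ with law $\mu_s^\pm$. Thus
\begin{equation}\label{Pprime}
P'_t(x,\cdot)=U_t(x,\cdot)\quad(x\in I),\qquad
P'_t(\pm3,\cdot)=e^{-t}\epsilon_{\pm3}+\int_0^te^{-(t-u)}\mu_s^\pm U_u\,du .
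\end{equation}
Let $\varrho=(\epsilon_3+\epsilon_{-3})/2$. Conditioning on the last ring of clock (1) gives
\begin{equation}\label{renew}
P_t(x,\cdot)=e^{-t}P'_t(x,\cdot)+\int_0^te^{-u}\varrho P'_u\,du .
\end{equation}
By \eqref{Pprime}, $\varrho P'_u$ involves $\mu_s^\pm$ only through their average, so it does not depend on $s$. Put
\[
\pi_0=\int_0^\infty e^{-u}\varrho P'_u\,du .
\]
This probability measure is carried by $\mathcal E$, and $\pi_0(\{3\})=\pi_0(\{-3\})=1/4$.

(i) For every $q>0$, \eqref{renew} gives
\[
\int(1+|y|^q)\,|P_t(x,\cdot)-\pi_0|(dy)\le C_qe^{-t}(1+|x|^q).
\]
So $\pi_0$ is invariant, and the stationary process is bounded. Both Assumption \ref{A3} and the exponential stability assumption of \cite{Mas13} hold.

On $I$ the coefficients do not depend on $\theta$, while $a(\pm3,\al)=\al_\pm\mp3$ and $V(\pm3,\beta)=18+\beta_\pm$. Therefore the components of $\G(0,\theta)$ are
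\[
\frac{\al_\pm(s)-\al_\pm}{4(18+\beta_\pm)}\qquad\text{and}\qquad\frac{\beta_\pm(s)-\beta_\pm}{4(18+\beta_\pm)^2}.
\]
This gives Assumption \ref{A4}. It also gives Assumptions 2.4 and 2.5 of \cite{Mas13}, which ask that the two blocks of $\G(0,\theta)$ be bounded below by multiples of $|\al-\al_0|$ and $|\beta-\beta_0|$, and that $\Gamma$ be invertible.

(ii) The process stays in $\mathcal E$. By \eqref{Pprime} and \eqref{renew}, $P_t(x,\cdot)$ does not depend on $s$ when $x\in I$. By \eqref{eigen}, the only term of $P_t(\pm3,\cdot)$ that contains $s_j$ is
\[
\pm\frac{2^{-j}s_j}{M}\,e^{-t}\re\int_0^te^{-(t-u)}m_jU_u\,du
=\pm\frac{2^{-j}s_j}{M}\,e^{-2t}\re\Big\{\Big(\int_0^te^{-i\omega_ju}\,du\Big)m_j\Big\}.
\]
It vanishes at $t=H_j=2\pi/\omega_j$. Thus neither the initial law nor the transition kernel of $(X_{kH_j})_{k\ge0}$ depends on $s_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:neg}}

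Let $\vartheta(s)=\mu_s^+(f)$. According to the choice of $f$, this is the coordinate $\al_+(s)$ or $\beta_+(s)$ of $\theta_s$. By Lemma \ref{lem:eigen},
\[
\vartheta(s)=\frac{\bar m(f)}M+\sum_{j\ge1}s_j\Delta_j,\qquad
\Delta_j:=\frac{2^{-j}\re m_j(f)}M,\qquad|\Delta_j|\ge\frac{2^{-j}\delta_j}{4M}.
\]
Let $\check\vartheta_n$ be the corresponding coordinate of $\check\theta_n$. Let $\mathbb P_s$ be the law of $X$ under $(\theta_s,\nu_s,\pi_0)$, and put
\[
p_j(s)=\mathbb P_s\big(|\check\vartheta_{n_j}-\vartheta(s)|\ge|\Delta_j|\big).
\]
This is a measurable function of $s$, since $\vartheta(s)$ is continuous in $s$, and so is the law of the sample in total variation.

We finish with the classical two-point argument, averaged over the signs as in Assouad's lemma. Let $s'$ be obtained from $s$ by changing the $j$th sign. Then $|\vartheta(s)-\vartheta(s')|=2|\Delta_j|$. By Lemma \ref{lem:alias}(ii), $\check\vartheta_{n_j}$ has the same law under $\mathbb P_s$ and $\mathbb P_{s'}$. Hence $p_j(s)+p_j(s')\ge1$. Integrating with respect to the uniform product measure on the signs gives $\int p_j(s)\,ds\ge1/2$. By the reverse Fatou lemma, $\int\limsup_jp_j(s)\,ds\ge1/2$. So there is a single $s$ with
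\[
\limsup_{j\to\infty}\mathbb P_s\big(|\check\vartheta_{n_j}-\vartheta(s)|\ge|\Delta_j|\big)\ge\tfrac12 .
\]
In case (a),
\[
4M|\Delta_j|\ge2^{-j}H_j^{j+1}\ge H_j^{3j}\ge T_{n_j}^{-3/j},
\]
so for each $\ep>0$ we have $|\Delta_j|\ge T_{n_j}^{-\ep}$ for all large $j$. In case (b),
\[
4M\sqrt{T_{n_j}}\,|\Delta_j|\ge4^{-j}\,32^{j/2}=2^{j/2}\to\infty .
\]
This proves the theorem for $d=1$.

For $d>1$, append $d-1$ stationary Gaussian Ornstein--Uhlenbeck coordinates with known coefficients, independent of each other and of $X$. All the assumptions remain valid. The law of the new coordinates does not involve $s$, so Lemma \ref{lem:alias}(ii) and the argument above are unchanged. \qed

\end{document}
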